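\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}

\title{A short variational proof of superlensing using complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Nguyen's theorem that a two-layer lens made of complementary media magnifies an arbitrary inhomogeneous object. The object may reach the critical radius allowed by the theorem, and localized resonance may occur. In the quasistatic regime, the main estimate comes from one test function, obtained by reflection through the critical sphere. At finite frequency, this test function leaves a lower order term, which is bounded by d'Alembert's formula. The proof uses neither separation of variables nor special functions, and it is the same in every dimension. It gives strong convergence where the original theorem gives weak convergence, and it requires one well-posedness assumption instead of two.
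\end{abstract}

\section{Introduction}

The idea of building a lens from negative index materials goes back to Veselago \cite{Veselago}. It was developed by Nicorovici, McPhedran, and Milton \cite{NMM}, by Pendry \cite{Pendry}, and by Ramakrishna and Pendry \cite{RP}. Nguyen \cite{Ng-Superlensing} gave the first proof that such a lens can magnify an arbitrary inhomogeneous object. The coefficients of the equation change sign, and the field may blow up in and near the lens as the loss tends to $0$. The energy estimate alone therefore does not allow one to pass to the limit.

\medskip
In this paper, we give a simpler proof of the two theorems of \cite{Ng-Superlensing}. We begin by recalling the lens. Let $d \ge 2$, and write $B_r$ for the open ball of $\mR^d$ with center $0$ and radius $r$. The object occupies $B_{r_0}$. It is described by a real symmetric measurable matrix $a$ and a real measurable function $\sigma$ such that $\Lambda^{-1} I \le a \le \Lambda I$ and $\Lambda^{-1} \le \sigma \le \Lambda$ for some $\Lambda \ge 1$. Given a magnification $m>1$, put
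\begin{equation}\label{radii}
r_1 = m^{1/4} r_0, \qquad r_2 = m^{3/4} r_0, \qquad r_3 = m^{5/4} r_0,
\end{equation}
and define
\begin{equation}\label{medium}
(A, \Sigma) = \begin{cases}
(a, \sigma) & \text{in } B_{r_0}, \\
(m^{d-2} I, \, m^d) & \text{in } B_{r_1} \setminus B_{r_0}, \\
\big( (r_2/|x|)^{2d-4} I, \, (r_2/|x|)^{2d} \big) & \text{in } B_{r_2} \setminus B_{r_1}, \\
(I, 1) & \text{elsewhere}.
\end{cases}
\end{equation}
The sign and the loss $\delta \ge 0$ of the outer layer of the lens are carried by
\[
s_\delta = -1 + i \delta \ \text{ in } B_{r_2} \setminus B_{r_1}, \qquad s_\delta = 1 \ \text{ elsewhere}.
\]
The magnified object is
\[
(\hat A, \hat \Sigma) = \begin{cases}
\big( m^{2-d} a(x/m), \, m^{-d} \sigma(x/m) \big) & \text{in } B_{m r_0}, \\
(I, 1) & \text{elsewhere}.
\end{cases}
\]

Let $k \ge 0$, and let $\Omega$ be a bounded connected open set with $B_{r_3} \subsetneq \Omega$.\footnote{This is no restriction. On a component of $\Omega$ which does not meet $B_{r_3}$, equations \eqref{eq-delta} and \eqref{eq-hat} coincide. If $B_{r_3}$ is itself a component, it follows that $u_\delta = u$ outside $B_{r_3}$.} For $f \in L^2(\Omega)$, we compare the solutions $u_\delta, u \in H^1_0(\Omega)$ of
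\begin{equation}\label{eq-delta}
\dive (s_\delta A \nabla u_\delta) + k^2 s'_\delta \Sigma u_\delta = f \quad \text{in } \Omega
\end{equation}
and
\begin{equation}\label{eq-hat}
\dive (\hat A \nabla u) + k^2 \hat \Sigma u = f \quad \text{in } \Omega.
\end{equation}
Here either $s'_\delta = s_\delta$, as in \cite[Theorem 1]{Ng-Superlensing}, or $s'_\delta = s_0$, as in \cite[Theorem 2]{Ng-Superlensing}. We treat both at once. We assume that
\begin{equation}\label{WP}
\text{for $f = 0$, the only solution of \eqref{eq-hat} in $H^1_0(\Omega)$ is $0$.}
\end{equation}
This is automatic for $k=0$. By the Fredholm alternative, \eqref{WP} says that the operator in \eqref{eq-hat} is an isomorphism from $H^1_0(\Omega)$ onto $H^{-1}(\Omega)$.

\medskip
The following result contains \cite[Theorem 1]{Ng-Superlensing}.

\begin{theorem}\label{thm1}
Let $d \ge 2$ and $k \ge 0$, and assume \eqref{WP}. For all small $\delta>0$, equation \eqref{eq-delta} has a unique solution $u_\delta \in H^1_0(\Omega)$. If $f = 0$ in $B_{r_3}$, then, as $\delta \to 0$,
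\begin{equation}\label{conclusion}
u_\delta \to u \ \text{ strongly in } H^1(\Omega \setminus \bar B_{r_3}) \qquad \text{and} \qquad \delta \| u_\delta \|_{H^1(\Omega)}^2 \to 0.
\end{equation}
\end{theorem}

Seen from outside $B_{r_3}$, the object and the lens together thus behave like the object enlarged $m$ times. In \cite{Ng-Superlensing} the convergence is weak, $d$ is $2$ or $3$, and the Dirichlet problem for $\Delta + k^2$ in $\Omega \setminus B_{r_2}$ is also assumed to be well-posed. The inner layer of the lens cannot simply be left out, since the device may then act as a cloak \cite{Ng-object}.

\medskip
We next discuss the earlier proofs. The original one expands the field and two of its reflections in Fourier series or spherical harmonics, with Bessel functions when $k>0$. It solves the transmission conditions mode by mode and subtracts a singular series from the field. The closest later work is the survey \cite{Ng-survey}, which gives a simple proof for a thicker lens. That lens has $r_2 = m r_0$ and produces no resonance. For thinner lenses, \cite[Remark 2.2]{Ng-survey} outlines an argument for $d=2$, $k=0$, and $r_1 > m^{1/4} r_0$, based on a three spheres inequality derived from Fourier series. For the endpoint \eqref{radii}, it refers back to \cite{Ng-Superlensing}. To carry that argument over to $k>0$, one needs the three spheres inequality for the Helmholtz equation with Hadamard's exact exponent \cite[Lemma 4.2]{Ng-CALR}, which again rests on separation of variables.

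\medskip
The main new point here is a direct proof of an inequality of this kind (Lemma~\ref{lem}). The radii \eqref{radii} satisfy $m r_0 = \sqrt{r_2 r_3}$, so inversion in the sphere $\partial B_{m r_0}$ exchanges $\partial B_{r_2}$ and $\partial B_{r_3}$. For $k=0$, a test function built from this inversion gives the inequality at once. For $k>0$, the remaining term involves the inner product of the restrictions of a function to two spheres. As a function of the logarithms of the two radii, this inner product solves a wave equation in one space dimension. The whole proof can then be written in weak form, with no jump conditions, no fractional Sobolev norms, and no distinction between low and high modes. Apart from the basic theory of $H^1$ and the Fredholm alternative, we use only d'Alembert's formula, Gronwall's lemma, and the analyticity of solutions of $\Delta v + k^2 v = 0$.

\medskip
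Several ideas are borrowed. The reflecting technique, and the use of compactness to control the $L^2$ norm, come from \cite{Ng-Complementary}. The removal of the localized singularity comes from \cite{Ng-Cloaking, Ng-Superlensing}. Our function $U_\delta$ is the form of it used in \cite{Ng-CALR, Ng-survey}, which is credited in \cite{Ng-CALR} to a remark of Sandier. The benefit of isolating the imaginary part of $\int f \bar u_\delta$ is noted in \cite[Lemma 2.1]{Ng-survey}. The test function \eqref{test} is modelled on those of the $T$-coercivity method \cite{BCC}. The wave equation \eqref{wave} is an elliptic analogue of Blagoveshchenskii's identity from the theory of inverse problems, see \cite{Bla} and \cite[Lemma 1]{KKLO}. No result of these papers is used in the proofs.

\medskip
Section~\ref{sect-proof} contains the proof of Theorem~\ref{thm1}. In Section~\ref{sect-other}, we show that the same proof covers a larger class of lenses, including the anisotropic ones of \cite[Theorem 2]{Ng-Superlensing}.

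\section{Proof of Theorem~\ref{thm1}}\label{sect-proof}

Set
\[
S = B_{r_2} \setminus \bar B_{r_1}, \qquad D = B_{r_3} \setminus \bar B_{r_2}, \qquad r_* = \sqrt{r_2 r_3},
\]
and let $F(x) = r_2^2 x/|x|^2$. Recall that $DF(x)$ is $r_2^2/|x|^2$ times an orthogonal matrix. The following properties are immediate from the definitions, and they are all that we use about the lens.
\begin{itemize}
\item[(a)] $F: \bar S \to \bar D$ is a $C^1$ diffeomorphism, $F(x) = x$ on $\partial B_{r_2}$, and $F(x) = m x$ on $\partial B_{r_1}$.
\item[(b)] $A = |\det DF| \, (DF)^{-1} (DF)^{-T}$ and $\Sigma = |\det DF|$ in $S$, and $(A, \Sigma) = (I,1)$ outside $B_{r_2}$.
\item[(c)] $(\hat A, \hat \Sigma)(x) = \big( m^{2-d} A(x/m), \, m^{-d} \Sigma(x/m) \big)$ in $B_{r_3}$, and $(\hat A, \hat \Sigma) = (I,1)$ outside $B_{r_*}$.
\end{itemize}

The main estimate is the following.

\begin{lemma}\label{lem}
There is a constant $C = C(d, k, r_2, r_3)$ such that every $w \in H^1(B_{r_3})$ which vanishes in $B_{r_2}$ satisfies
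\begin{equation}\label{interp}
\| w \|_{H^1(B_{r_*})}^2 \le C \, \| \Delta w + k^2 w \|_{H^{-1}(B_{r_3})} \, \| w \|_{H^1(B_{r_3})}.
\end{equation}
\end{lemma}

We deduce Theorem~\ref{thm1} from this lemma in Section~\ref{sect-reduction}. The lemma is proved for $k=0$ in Section~\ref{sect-static} and for $k>0$ in Section~\ref{sect-frequency}.

\subsection{Proof of Theorem~\ref{thm1} assuming Lemma~\ref{lem}}\label{sect-reduction}

Throughout, $0<\delta<1$, $\| \cdot \|$ is the norm of $H^1(\Omega)$, and $c$, $C$ are positive constants independent of $\delta$ and of the functions being estimated. For $E \subset \Omega$, define
\begin{gather*}
b_\delta(v, \varphi) = \int_\Omega \big( s_\delta A \nabla v \cdot \nabla \bar \varphi - k^2 s'_\delta \Sigma v \bar \varphi \big), \\
h_E(v, \varphi) = \int_E \big( \nabla v \cdot \nabla \bar \varphi - k^2 v \bar \varphi \big), \qquad
\hat h_E(v, \varphi) = \int_E \big( \hat A \nabla v \cdot \nabla \bar \varphi - k^2 \hat \Sigma v \bar \varphi \big).
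\end{gather*}
Equations \eqref{eq-delta} and \eqref{eq-hat} read
\[
b_\delta(u_\delta, \varphi) = \hat h_\Omega(u, \varphi) = - \int_\Omega f \bar \varphi \qquad \text{for all } \varphi \in H^1_0(\Omega).
\]
One has $\re [(\delta - 2i) s_\delta] = \delta$ and $\re [(\delta - 2i) s'_\delta] \le \delta$ everywhere. Hence, by Poincar\'e's inequality,
\begin{equation}\label{garding}
c \, \delta \| \varphi \|^2 \le \re \big[ (\delta - 2i) \, b_\delta(\varphi, \varphi) \big] + C k^2 \delta \| \varphi \|_{L^2(\Omega)}^2 \qquad \text{for all } \varphi \in H^1_0(\Omega).
\end{equation}

Fix $f$ vanishing in $B_{r_3}$. In Steps 1 and 2, $u_\delta$ is any solution of \eqref{eq-delta}, and
\[
N_\delta = \delta^{1/2} \| u_\delta \|.
\]

\medskip
\noindent{\bf Step 1: The error is at most $C N_\delta$.} Define
\[
w_\delta = \begin{cases} u_\delta - u_\delta \circ F^{-1} & \text{in } D, \\ 0 & \text{in } B_{r_2}, \end{cases}
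\qquad
U_\delta = \begin{cases} u_\delta & \text{in } \Omega \setminus B_{r_3}, \\ w_\delta + u_\delta(\cdot/m) & \text{in } B_{r_3}. \end{cases}
\]
By (a), the traces match on $\partial B_{r_2}$ and on $\partial B_{r_3}$. Thus $w_\delta \in H^1(B_{r_3})$, with norm at most $C \| u_\delta \|$, and $U_\delta \in H^1_0(\Omega)$.

Let $\psi \in H^1_0(\Omega)$ and $\chi \in H^1(B_{r_3})$ have the same trace on $\partial B_{r_3}$. By (a) again, the function $\varphi$ equal to $\psi$ outside $B_{r_2}$, to $\psi \circ F$ in $S$, and to $\chi(m \, \cdot)$ in $B_{r_1}$ belongs to $H^1_0(\Omega)$. We test \eqref{eq-delta} with $\varphi$. The difference $b_\delta - b_0$ is $\delta$ times an integral over $S$, so $b_0(u_\delta, \varphi) = - \int_\Omega f \bar \psi + O(\delta \| u_\delta \| \| \psi \|)$. Changing variables by $F$ in $S$ and by $x \mapsto m x$ in $B_{r_1}$, and using (b) and (c), we can write this as
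\begin{equation}\label{fold}
h_{\Omega \setminus B_{r_3}}(u_\delta, \psi) + h_{B_{r_3}}(w_\delta, \psi) + \hat h_{B_{r_3}} \big( u_\delta(\cdot/m), \chi \big) = - \int_\Omega f \bar \psi + O \big( \delta \| u_\delta \| \| \psi \| \big).
\end{equation}
The choice $\psi \in H^1_0(B_{r_3})$, $\chi = 0$ gives
\begin{equation}\label{eq-w}
\| \Delta w_\delta + k^2 w_\delta \|_{H^{-1}(B_{r_3})} \le C \delta \| u_\delta \|.
\end{equation}
Since $(\hat A, \hat \Sigma) = (I,1)$ outside $B_{r_*}$, the choice $\chi = \psi$ gives, for all $\psi \in H^1_0(\Omega)$,
\begin{equation}\label{eq-U}
\hat h_\Omega(U_\delta - u, \psi) = (\hat h_{B_{r_*}} - h_{B_{r_*}})(w_\delta, \psi) + O \big( \delta \| u_\delta \| \| \psi \| \big).
\end{equation}
Applying Lemma~\ref{lem} to \eqref{eq-w}, and then \eqref{WP} to \eqref{eq-U}, we obtain
\begin{equation}\label{error}
\| w_\delta \|_{H^1(B_{r_*})} \le C N_\delta \qquad \text{and} \qquad \| U_\delta - u \| \le C N_\delta.
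\end{equation}

\medskip
\noindent{\bf Step 2: $N_\delta \to 0$.} Suppose instead that $N_\delta$ stays bounded away from $0$ along a sequence $\delta \to 0$. All limits below are taken along this sequence. In particular, $\| u_\delta \| \to \infty$. We first note that
\begin{equation}\label{weak}
w_\delta / N_\delta \rightharpoonup 0 \ \text{ in } H^1(B_{r_*}) \qquad \text{and} \qquad w_\delta / \| u_\delta \| \rightharpoonup 0 \ \text{ in } H^1(B_{r_3}).
\end{equation}
Indeed, both sequences are bounded. By \eqref{eq-w}, a weak limit point of either one solves $\Delta w + k^2 w = 0$ in the corresponding ball. It vanishes in $B_{r_2}$, and so it is $0$ by analyticity.

Take $\psi = u$ in \eqref{eq-U}. The right-hand side is $o(N_\delta)$ by \eqref{weak}. The left-hand side is the conjugate of $- \int_\Omega f (\bar U_\delta - \bar u)$. As $f = 0$ in $B_{r_3}$ and $U_\delta = u_\delta$ outside, we get
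\begin{equation}\label{source}
b_\delta(u_\delta, u_\delta) = - \int_\Omega f \bar U_\delta = - \int_\Omega f \bar u + o(N_\delta) = \hat h_\Omega(u,u) + o(N_\delta).
\end{equation}

We next show that
\begin{equation}\label{L2}
\| u_\delta \|_{L^2(\Omega)} = o(\| u_\delta \|),
\end{equation}
which is needed only when $k>0$. By Rellich's theorem, it is enough to check that every weak limit point $v$ of $u_\delta / \| u_\delta \|$ in $H^1_0(\Omega)$ is $0$. We have $U_\delta / \| u_\delta \| \to 0$ by \eqref{error}, and $w_\delta / \| u_\delta \| \rightharpoonup 0$ by \eqref{weak}. The definitions of $U_\delta$ and $w_\delta$ then show that $v = 0$ in $\Omega \setminus B_{r_3}$ and in $B_{r_1}$, and that $v = v \circ F^{-1}$ in $D$. Moreover, $\Delta v + k^2 v = 0$ in the connected set $\Omega \setminus \bar B_{r_2}$, and $\Omega \setminus \bar B_{r_3}$ is not empty. By analyticity, $v = 0$ in $D$, and hence also in $S$. This proves \eqref{L2}.

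Now take $\varphi = u_\delta$ in \eqref{garding}. Since $\hat h_\Omega(u,u)$ is real, \eqref{source} and \eqref{L2} yield
\[
c N_\delta^2 \le \delta \, \hat h_\Omega(u,u) + o(N_\delta) + o(N_\delta^2).
\]
This is impossible when $N_\delta$ is bounded away from $0$.

\medskip
\noindent{\bf Step 3: Conclusion.} If \eqref{eq-delta} with $f=0$ had nonzero solutions along a sequence $\delta \to 0$, we could normalize them by $N_\delta = 1$, contrary to Step 2. So uniqueness holds for small $\delta$. Existence follows from the Fredholm alternative, which applies by \eqref{garding}. Finally, $U_\delta = u_\delta$ outside $B_{r_3}$, so \eqref{conclusion} follows from \eqref{error} and Step 2. \proofend

\subsection{Proof of Lemma~\ref{lem} in the quasistatic regime}\label{sect-static}

We keep $k \ge 0$ arbitrary until the last paragraph of this subsection. Treating real and imaginary parts separately, we may assume that $w$ is real. Both sides of \eqref{interp} are continuous on $H^1(B_{r_3})$. After extending $w$, dilating it slightly, and mollifying, we may therefore assume that $w$ is smooth in $\bar B_{r_3}$ and still vanishes in $B_{r_2}$. Put
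\[
M = \| \Delta w + k^2 w \|_{H^{-1}(B_{r_3})} \| w \|_{H^1(B_{r_3})}, \qquad T = \ln (r_3/r_2), \qquad \nu = (d-2)/2.
\]
On the cylinder $Z = (-T, T) \times \mS^{d-1}$, define
\[
W(t, \theta) = r^\nu w(r \theta), \qquad \text{where } r = r_2 e^t.
\]
Then $W = 0$ for $t \le 0$, the sphere $\partial B_{r_*}$ becomes $\{ t = T/2 \}$, and the $H^1$ norms of $w$ and $W$ on corresponding regions are comparable. The formula for $\Delta$ in polar coordinates gives
\begin{equation}\label{cylinder}
g := W_{tt} + \Delta_\theta W + q(t) W = r^{\nu + 2} (\Delta w + k^2 w), \qquad q(t) = k^2 r_2^2 e^{2t} - \nu^2.
\end{equation}
Since $\int_Z g \phi \, dt \, d\theta = \int (\Delta w + k^2 w) \, r^{-\nu} \phi \, dx$, we have
\begin{equation}\label{dual}
\Big| \int_Z g \phi \Big| \le C M \qquad \text{whenever } \phi \in H^1_0(Z) \text{ and } \| \phi \|_{H^1(Z)} \le C \| W \|_{H^1(Z)}.
\end{equation}
We write $W(t)$ for $W(t, \cdot)$ and $\langle \cdot, \cdot \rangle$ for the inner product of $L^2(\mS^{d-1})$, and we set
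\[
K(t, \tau) = \langle W(t), W(\tau) \rangle.
\]

Let $\tilde W(t) = W(T-t)$ for $0 \le t \le T$, and let $\phi$ be the even function of $t$ given by
\begin{equation}\label{test}
\phi = \begin{cases} 2 W - \tilde W & \text{for } 0 \le t \le T/2, \\ \tilde W & \text{for } T/2 \le t \le T. \end{cases}
\end{equation}
It is continuous at $t = T/2$, and $\phi(\pm T) = W(0) = 0$. Thus \eqref{dual} applies to $\phi$. Integrate by parts in $\int_Z g \phi$. The function $\nabla W \cdot \nabla \tilde W$ is invariant under $t \mapsto T-t$, so its contributions from $(0, T/2)$ and $(T/2, T)$ cancel. What remains is
\begin{equation}\label{identity}
2 \int_{\{0 < t < T/2\}} \big( |\nabla W|^2 - q W^2 \big) = - \int_Z g \phi + \int_0^{T/2} \big( q(T-t) - q(t) \big) K(t, T-t) \, dt.
\end{equation}

If $k=0$, then $q$ is a nonpositive constant, and therefore $\int_{\{0<t<T/2\}} |\nabla W|^2 \le C M$. Since $W(0) = 0$, Poincar\'e's inequality gives \eqref{interp}. \proofend

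\subsection{Proof of Lemma~\ref{lem} in the finite frequency regime}\label{sect-frequency}

We have $\int_{\mS^{d-1}} W(t)^2 = K(t,t)$. In view of \eqref{dual} and \eqref{identity}, it is therefore enough to prove that
\begin{equation}\label{claim}
|K(t, \tau)| \le C M \qquad \text{for } t, \tau \ge 0 \text{ with } t + \tau \le T.
\end{equation}
The operator $\Delta_\theta$ is symmetric, so \eqref{cylinder} implies that $K(\xi, \eta)$ solves
\begin{equation}\label{wave}
K_{\xi \xi} - K_{\eta \eta} = \big( q(\eta) - q(\xi) \big) K + \langle g(\xi), W(\eta) \rangle - \langle W(\xi), g(\eta) \rangle \qquad \text{in } [-T,T]^2.
\end{equation}
Fix $(t, \tau)$ as in \eqref{claim}, and let $Q = \{ (\xi, \eta) : |\xi| + |\eta - \tau| \le t \}$, a square contained in $[-T,T]^2$. Since $K$ vanishes for $\xi \le 0$, d'Alembert's formula gives
\[
2 K(t, \tau) = \iint_Q (K_{\xi \xi} - K_{\eta \eta}) = \iint_Q \big( q(\eta) - q(\xi) \big) K + \int_Z g \phi_1 - \int_Z g \phi_2,
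\]
where
\[
\phi_1(\xi) = \int_{\{ \eta \, : \, |\eta - \tau| \le t - |\xi| \}} W(\eta) \, d\eta, \qquad
\phi_2(\eta) = \int_{\{ \xi \, : \, |\xi| \le t - |\eta - \tau| \}} W(\xi) \, d\xi.
\]
These two functions are Lipschitz on $Z$ and vanish at $\pm T$. Differentiation in $\theta$ passes under the integral sign, and differentiation in the other variable produces the values of $W$ at the two endpoints. Hence $\| \phi_j \|_{H^1(Z)} \le C \| W \|_{H^1(Z)}$ uniformly in $(t, \tau)$, and \eqref{dual} applies to $\phi_1$ and $\phi_2$.

Set $\kappa(t) = \max_{0 \le \tau \le T-t} |K(t, \tau)|$. A point of $Q$ at which $K \neq 0$ satisfies $0 < \xi \le t$ and $0 < \eta \le T - \xi$. It follows that
\[
\kappa(t) \le C M + C \int_0^t \kappa(\xi) \, d\xi \qquad \text{for } 0 \le t \le T.
\]
Gronwall's lemma now gives \eqref{claim}. \proofend

\section{More general lenses}\label{sect-other}

The explicit form of $F$ played no role in Section~\ref{sect-proof}. Let $m>1$ and $0 < r_0 < r_1 < r_2 < r_3$ satisfy
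\begin{equation}\label{general}
r_3 = m r_1 \qquad \text{and} \qquad m r_0 \le \sqrt{r_2 r_3}.
\end{equation}
Let $F$ be any map with property (a). Define $(A, \Sigma)$ by the formulas of (b) in $S$, and by \eqref{medium} elsewhere. Keep the other definitions of the introduction.

\begin{theorem}\label{thm2}
Let $d \ge 2$ and $k \ge 0$, and assume \eqref{WP}. All the conclusions of Theorem~\ref{thm1} hold for this lens.
\end{theorem}

\begin{remark}\rm
For $\alpha > 1$, take
\[
F(x) = \frac{r_2^\alpha x}{|x|^\alpha}, \qquad r_1 = m^{\frac{\alpha-1}{2\alpha}} r_0, \qquad r_2 = m^{\frac{\alpha+1}{2\alpha}} r_0, \qquad r_3 = m^{\frac{3\alpha-1}{2\alpha}} r_0.
\]
Then $(r_2/r_1)^\alpha = m = r_3/r_1$ and $r_2 r_3 = (m r_0)^2$, so (a) and \eqref{general} hold. These are the lenses of \cite[Theorem 2]{Ng-Superlensing}, and that theorem follows from Theorem~\ref{thm2} with $s'_\delta = s_0$.
\end{remark}

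\noindent{\bf Proof of Theorem~\ref{thm2}.} Properties (a) and (b) hold by construction. They show that $A$ is symmetric and that $A$ and $\Sigma$ are bounded above and below by positive constants. The first part of (c) follows from $r_3 = m r_1$ and the first two lines of \eqref{medium}. The second part follows from $m r_0 \le r_*$. The proof in Section~\ref{sect-proof} therefore applies without change. \proofend

\end{document}
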